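\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[A graph complement that is not Oka]{A meromorphic function whose graph does not have an Oka complement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\geq 2$ we find a holomorphic map $m:\C^n\rightarrow\PP^1$ for which all entire maps into the
complement of the graph of $m$ in $\C^{n+1}$ have rank at most two. In particular this complement is not an Oka
manifold, which settles a problem left open by Hanysz.
\end{abstract}

\maketitle

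\section{Introduction}

Recall that a complex manifold $Y$ is an \emph{Oka manifold} if, for every $p$, every holomorphic map from a
neighbourhood of a compact convex set $K\subset\C^p$ to $Y$ is a uniform limit on $K$ of entire maps
$\C^p\rightarrow Y$ (see \cite{Forstneric2006}, \cite{ForstnericBook}). A connected Oka manifold is
\emph{dominable}, \emph{i.e.}, it receives an entire map which has rank $\dim Y$ at some point. For a complex
manifold $X$ and a holomorphic map $m:X\rightarrow\PP^1=\C\cup\{\infty\}$ we let
$$
W_m:=\{(z,w)\in X\times\C: w\neq m(z)\}
$$
denote the complement of the graph of $m$, and we let $\pi:W_m\rightarrow X$ denote the projection. The fibre of
$\pi$ is $\C$ over a pole of $m$ and a copy of $\C^*$ elsewhere. Thus all the fibres are Oka, but their topology
jumps.

Buzzard and Lu \cite{BuzzardLu} proved that $W_m$ is dominable when $X=\C$, and used this to dominate the
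complement of a smooth cubic in $\PP^2$. Hanysz (\cite{Hanysz}, Theorem 4.6) then proved that if $m$ splits as
\begin{equation}\label{splits}
m=\alpha+\frac{1}{\beta},\qquad \alpha,\beta\in\mathcal O(X),
\end{equation}
then $W_m$ is Oka if and only if $X$ is Oka. On an open Riemann surface such a splitting always exists. In higher
dimensions it may not, and the following problem was left open in \cite{Hanysz}: If $X$ is Oka, must $W_m$ be Oka
also when $m$ does not split? The criteria found since then give a positive answer in further cases. By Kusakabe
\cite{Kusakabe}, a manifold which is covered by Zariski open Oka subsets is Oka, and by An, Du, Guo, Wang and Xie
(\cite{Anetal}, Theorem 1.9), one nonempty such subset suffices if the manifold is connected. We show that in
general the answer is negative, already for $X=\C^2$.

\begin{theorem}\label{main}
Let $n\geq 2$, let $m_0:\C^n\rightarrow\PP^1$ be holomorphic, let $K\subset\C^n$ be compact, and let $\epsilon>0$.
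There is a holomorphic map $m:\C^n\rightarrow\PP^1$ such that
\begin{itemize}
\item[(i)] the spherical distance between $m$ and $m_0$ is less than $\epsilon$ on $K$, and
\item[(ii)] for every $p$ and every holomorphic map $F:\C^p\rightarrow W_m$, the map $\pi\circ F$ has rank at most
one at every point.
\end{itemize}
\end{theorem}

So every entire map into the $(n+1)$-dimensional hypersurface complement $W_m$ has rank at most two, and $W_m$ is
neither Oka nor dominable. Property (ii) cannot be improved: for any $m$, every holomorphic disk in $W_m$ is a limit
of entire curves, and there are entire maps of rank two (see Proposition \ref{disks}). Our $m$ is obtained by an
infinite process, and we make no claim about rational functions.

Any Stein manifold embeds into some $\C^n$, and (ii) is inherited by the restriction of $m$ to a submanifold.
Together with Hanysz's theorem this determines the Stein manifolds on which \eqref{splits} may be dropped.

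\begin{theorem}\label{stein}
Let $X$ be a connected Stein Oka manifold of positive dimension. Then $W_m$ is Oka for every holomorphic map
$m:X\rightarrow\PP^1$ if and only if $\dim X=1$.
\end{theorem}

The Oka property is known to pass from the base to the total space of a surjective elliptic submersion, in the sense
of Gromov \cite{Gromov}, provided that the submersion is also a Serre fibration (see \cite{Forstneric2006}). The
projection $\pi:W_m\rightarrow\C^n$ is always elliptic (see \eqref{flow} below), so this proviso cannot be removed.

\begin{theorem}\label{elliptic}
There is a surjective elliptic submersion from a pseudoconvex domain $W\subset\C^3$ onto $\C^2$, with every fibre
biholomorphic to $\C$ or to $\C^*$, such that $W$ is not dominable.
\end{theorem}

\section{Preliminaries}

We write $\B^n(r)$ for the open ball of radius $r$ about the origin in $\C^n$, $|\cdot|$ for the Euclidean norm, and
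$\|\cdot\|_L$ for its supremum over a set $L$. By a \emph{pair} we mean a holomorphic map
$$
g=(u,v):\C^n\rightarrow\C^2\setminus\{0\}.
$$
Holomorphic line bundles on $\C^n$ are trivial, so every holomorphic map $m:\C^n\rightarrow\PP^1$ equals $u/v$ for
some pair, and then
\begin{equation}\label{W}
W_m=\{(z,w)\in\C^n\times\C: u(z)-wv(z)\neq 0\}.
\end{equation}
For $t\in\C$ we set
\begin{equation}\label{flow}
\Phi_t(z,w)=\Big(z,\ w+\big(u(z)-wv(z)\big)\frac{1-e^{tv(z)}}{v(z)}\Big).
\end{equation}
This is holomorphic in $(z,w,t)$, and it multiplies $u-wv$ by $e^{tv}$, so it maps each fibre of $\pi$ into itself.
Furthermore $\Phi_0=\mathrm{id}$, and the $t$-derivative at $t=0$ is $-(u-wv)\partial/\partial w$, which has no zeros
on $W_m$. Hence $\Phi$ is a fibre dominating spray, \emph{i.e.}, $\pi$ is an elliptic submersion.

In one variable, maps into $W_m$ are produced by interpolating a logarithm of $u$ at the zeros of $v$, as in
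\cite{BuzzardLu} and \cite{Hanysz}. For instance, on an open Riemann surface any $m\not\equiv\infty$ is a quotient
$u/v$ of holomorphic functions without common zeros, there is a holomorphic function $h$ such that $v$ divides
$u-e^h$, and \eqref{splits} holds with $\alpha=(u-e^h)/v$ and $\beta=ve^{-h}$. (For $m\equiv\infty$ we have
$W_m=X\times\C$.) The same device gives the following.

\begin{prop}\label{disks}
Let $m:\C^n\rightarrow\PP^1$ be holomorphic. Every holomorphic map from a neighbourhood of a closed disk
$\Delta\subset\C$ to $W_m$ is a uniform limit on $\Delta$ of holomorphic maps $\C\rightarrow W_m$. Moreover, there is
a holomorphic map $\C^2\rightarrow W_m$ which has rank two at some point.
\end{prop}

\begin{proof}
We may assume that $v\not\equiv 0$. Let $(f,w)$ be the given map. After a small perturbation $f$ is polynomial and
$b:=v\circ f\not\equiv 0$. Set $a:=u\circ f$, and write $a-wb=e^h$ near $\Delta$. Choose an entire function $h_0$
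which, at each zero $c$ of $b$ and up to the multiplicity of that zero, agrees with $h$ if $c\in\Delta$ and with a
branch of $\log a$ if $c\notin\Delta$. Then $b$ divides $a-e^{h_0}$, and $q:=(h-h_0)/b$ is holomorphic near $\Delta$.
For a polynomial $P$, the function $\tilde w:=(a-e^{h_0+bP})/b$ is entire, the map $(f,\tilde w)$ takes values in
$W_m$, and
$$
\tilde w-w=e^h\,\frac{1-e^{b(P-q)}}{b}.
$$
This tends to zero uniformly on $\Delta$ as $P\rightarrow q$. Finally, if we start with a nonconstant $f$, then
$(\zeta,t)\mapsto\Phi_t(f(\zeta),\tilde w(\zeta))$ has rank two wherever $f'(\zeta)\neq 0$.
\end{proof}

In two variables the zero set of $v$ may contain loops along which $u$ has no logarithm. This is the obstruction to
\eqref{splits} found by Hanysz \cite{Hanysz}, and we use it in the following form.

\begin{definition}
Let $g=(u,v)$ be a pair and let $U\subset\C^2$ be an open ball. A holomorphic map $f:U\rightarrow\C^n$ is
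\emph{$g$-obstructed} if there is a loop $\gamma$ in $U$ on which $v\circ f$ vanishes identically, and along which
$u\circ f$ has nonzero winding number.
\end{definition}

\begin{prop}\label{obstruction}
Let $m=u/v$. If $(f,w):U\rightarrow W_m$ is holomorphic, then $f$ is not $g$-obstructed.
\end{prop}

\begin{proof}
By \eqref{W} the function $u\circ f-w\cdot(v\circ f)$ has no zeros on the ball $U$, so its winding number along any
loop is zero. On a loop where $v\circ f=0$ it coincides with $u\circ f$.
\end{proof}

The basic example, which also goes back to \cite{Hanysz}, is the function $x/(xy-1)$, given by the pair
\begin{equation}\label{model}
\mu(x,y)=(x,\ xy-1).
\end{equation}
Here the loop is $\theta\mapsto(e^{i\theta},e^{-i\theta})$. It survives perturbations of $\mu$ on the bidisk
$$
D:=\{(x,y)\in\C^2:|x|\leq 2,\ |y|\leq 2\}.
$$

\begin{lemma}\label{stable}
Let $(a,b)$ be a holomorphic map from a neighbourhood of $D$ to $\C^2$ with $\|(a,b)-\mu\|_D<1$. Then $D$ contains a
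loop on which $b$ vanishes identically, and along which $a$ has winding number one.
\end{lemma}

\begin{proof}
If $|x|=1$ and $|y|=2$ then $|xy-1|\geq 1$. So for $|x|=1$, Rouch\'e's theorem shows that $b(x,\cdot)$ has exactly one
zero $y(x)$ in $\{|y|<2\}$, counted with multiplicity, and this zero depends continuously on $x$. On the loop
$x\mapsto(x,y(x))$ we have $|a-x|<1=|x|$, so $a$ has the same winding number as $x$.
\end{proof}

One copy of this example does not destroy the Oka property. Its graph complement is $\{x+w-xyw\neq 0\}$, which is
covered by the Zariski open sets $\{x\neq 0\}$ and $\{w\neq 0\}$. The substitution $y'=y-1/x$ identifies the first
one with $\C^*\times\{wy'\neq 1\}$, which is Oka by Hanysz's theorem, and the second one is symmetric to it. So
Kusakabe's criterion applies.

To prove Theorem \ref{main} we will therefore insert infinitely many small copies of $\mu$ into a single pair, placed
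so that every entire map $\C^2\rightarrow\C^n$ of rank two runs through one of them. The way to place them comes from
the construction of unavoidable discrete sets by Rosay and Rudin \cite{RosayRudin}. As in \cite{BuzzardFornaess} and
\cite{BorellKutzschebauch}, we use pieces of affine subspaces instead of points. The insertion uses the Oka--Grauert
theorem for the homogeneous manifold $\C^2\setminus\{0\}$ (see \cite{ForstnericBook}, Chapter 5).

\begin{theorem}[Grauert]\label{grauert}
Let $L\subset\C^n$ be compact and polynomially convex, and let $G:\C^n\rightarrow\C^2\setminus\{0\}$ be continuous
and holomorphic near $L$. Then $G$ is a uniform limit on $L$ of pairs.
\end{theorem}

\section{Insertion of the Hanysz example}

In this section we fix indices $1\leq i<j\leq n$, a radius $R>0$, and an open ball $U\subset\C^2$. We let $S$ denote
the shell $\{z\in\C^n:R<|z|<R+1\}$. For a holomorphic map $f:U\rightarrow\C^n$ we let $J_{ij}f$ denote the Jacobian
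determinant of $(f_i,f_j)$. The space $\mathcal O(U,\C^n)$ carries the compact-open topology.

\begin{prop}\label{insert}
Let $\mathcal F\subset\mathcal O(U,\C^n)$ be compact, and assume that for each $f\in\mathcal F$ there is a point
$\zeta\in U$ with $f(\zeta)\in S$ and $J_{ij}f(\zeta)\neq 0$. Then for every pair $g$ and every $\epsilon>0$ there is
a pair $\tilde g$ such that
\begin{itemize}
\item[(i)] $\|\tilde g-g\|_{\cB^n(R)}<\epsilon$, and
\item[(ii)] if $g'$ is a pair with $\|g'-\tilde g\|_{\cB^n(R+1)}\leq 1/2$, then every $f\in\mathcal F$ is
$g'$-obstructed.
\end{itemize}
\end{prop}

\begin{proof}
For $a\in\C^n$, $\eta>0$ and $\rho\geq 0$ we define the compact convex set
$$
C(a,\eta,\rho):=\{z\in\C^n:|z_i-a_i|\leq 2\rho,\ |z_j-a_j|\leq 2\rho,\ |z_l-a_l|\leq\eta\mbox{ for }l\neq i,j\}.
$$
When $\rho>0$, we say that $f\in\mathcal O(U,\C^n)$ \emph{crosses} $C(a,\eta,\rho)$ if there is a holomorphic map
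$\sigma$ from a neighbourhood of $D$ to $U$ such that $f(\sigma(D))\subset C(a,\eta,\rho)$ and
\begin{equation}\label{cross}
(f_i,f_j)(\sigma(x,y))=(a_i+\rho x,\ a_j+\rho y).
\end{equation}

\begin{lemma}\label{cells}
There are points $a^1,\dots,a^s\in\C^n$ with pairwise distinct $i$-th coordinates, and positive numbers
$\eta_1,\dots,\eta_s,\rho_0$, such that $C(a^\nu,\eta_\nu,0)\subset S$ for all $\nu$, and such that for
$0<\rho<\rho_0$ every $f\in\mathcal F$ crosses at least one of the sets $C(a^\nu,\eta_\nu,\rho)$.
\end{lemma}

\begin{proof}
Fix $f\in\mathcal F$, let $\zeta$ be as in the hypothesis, and set $c=f(\zeta)$. Choose $\eta>0$ such that the closed
polydisk with centre $c$ and radius $\eta$ lies in $S$, and an open ball $V\subset\subset U$ about $\zeta$ such that
$|f-c|<\eta/2$ on $V$. Convergence in $\mathcal O(U,\C^n)$ implies uniform convergence of derivatives on
$\overline V$, and $J_{ij}f(\zeta)\neq 0$. So by the inverse function theorem there are a number $0<\tau<\eta$ and an
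open neighbourhood $\mathcal N$ of $f$ with the following property. Every $h\in\mathcal N$ satisfies $|h-c|<\eta$ on
$V$, and $(h_i,h_j)$ has a holomorphic right inverse
$$
\sigma_h:\{(x,y):|x-c_i|<2\tau,\ |y-c_j|<2\tau\}\rightarrow V.
$$
Now let $a$ be any point with $|a_i-c_i|<\tau$ and $a_l=c_l$ for $l\neq i$. Then $C(a,\eta,0)\subset S$. If
$0<\rho<\tau/2$ and $h\in\mathcal N$, then $\sigma(x,y):=\sigma_h(a_i+\rho x,a_j+\rho y)$ is defined near $D$, and it
shows that $h$ crosses $C(a,\eta,\rho)$.

We cover $\mathcal F$ by finitely many such neighbourhoods $\mathcal N_1,\dots,\mathcal N_s$, with associated numbers
$\eta_\nu$ and $\tau_\nu$. For each of them we pick a point $a^\nu$ as above. The $i$-th coordinate of $a^\nu$ may be
chosen freely in a disk, so these coordinates can be made distinct. It remains to set $\rho_0=\min_\nu\tau_\nu/2$.
\end{proof}

Set $K_0=\cB^n(R)$ and $K_\nu=C(a^\nu,\eta_\nu,0)$ for $\nu=1,\dots,s$. These are pairwise disjoint compact convex
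sets, and we check that their union $E$ is polynomially convex. Let $z^0\notin E$. Since the numbers $a^\nu_i$ are
distinct, we may choose $\nu\geq 1$ such that $z^0_i\neq a^\lambda_i$ for all $\lambda\neq\nu$. A union of two
disjoint compact convex sets is polynomially convex, so there is a polynomial $P$ with $P(z^0)=1$ and $|P|<1$ on
$K_0\cup K_\nu$. The polynomials
$$
P(z)^N\prod_{1\leq\lambda\leq s,\ \lambda\neq\nu}(z_i-a^\lambda_i)
$$
tend to zero uniformly on $E$ as $N\rightarrow\infty$, and they have a fixed nonzero value at $z^0$. Hence $z^0$ is
not in the hull of $E$.

Next we choose pairwise disjoint convex open sets $U_\nu\supset K_\nu$ for $\nu=0,\dots,s$, with $U_\nu\subset S$ for
$\nu\geq 1$. Since $E$ is polynomially convex, it has a compact polynomially convex neighbourhood $L$ contained in
$\Omega:=U_0\cup\dots\cup U_s$. Only now do we fix $0<\rho<\rho_0$, so small that
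$$
C_\nu:=C(a^\nu,\eta_\nu,\rho)\subset L\cap U_\nu,\qquad \nu=1,\dots,s.
$$
We define a holomorphic map $G:\Omega\rightarrow\C^2\setminus\{0\}$ by $G=g$ on $U_0$, and by
$$
G(z)=\mu\Big(\frac{z_i-a^\nu_i}{\rho},\frac{z_j-a^\nu_j}{\rho}\Big),\qquad z\in U_\nu,\ \nu=1,\dots,s.
$$
The components of $\Omega$ are convex and $\C^2\setminus\{0\}$ is connected, so there is a homotopy
$H_t:\Omega\rightarrow\C^2\setminus\{0\}$ from a constant map $H_0$ to $H_1=G$. Let $\chi:\Omega\rightarrow[0,1]$ be
continuous, compactly supported, and equal to one near $L$. Then $z\mapsto H_{\chi(z)}(z)$ extends by the constant
$H_0$ to a continuous map $\C^n\rightarrow\C^2\setminus\{0\}$ which equals $G$ near $L$. By Theorem \ref{grauert}
there is a pair $\tilde g$ with
$$
\|\tilde g-G\|_L<\min\{\epsilon,1/2\}.
$$
This gives (i).

To prove (ii), let $g'$ be as stated and let $f\in\mathcal F$. By Lemma \ref{cells} the map $f$ crosses some $C_\nu$,
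by means of a map $\sigma$, and \eqref{cross} says that $G\circ f\circ\sigma=\mu$ on $D$. Since
$C_\nu\subset L\cap\cB^n(R+1)$ we get
$$
\|g'\circ f\circ\sigma-\mu\|_D\leq\|g'-\tilde g\|_{C_\nu}+\|\tilde g-G\|_{C_\nu}<1.
$$
Lemma \ref{stable}, applied to $g'\circ f\circ\sigma$, provides a loop in $D$, and the image of this loop under
$\sigma$ shows that $f$ is $g'$-obstructed.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set $d=n(n-1)/2$, and let $(i_k,j_k)$, $k=1,2,\dots$, run periodically, with period $d$, through all choices of
indices $1\leq i<j\leq n$. We abbreviate $J_k=J_{i_kj_k}$, and we set $r_k=2-1/k$. Let $\mathcal F_k$ be the family of
all holomorphic maps $f:\B^2(r_{k+d})\rightarrow\cB^n(k+d+1)$ for which
\begin{equation}\label{family}
|f(0)|\leq k,\qquad |J_kf(0)|\geq 1,\qquad \|f\|_{\cB^2(r_k)}\geq k+1.
\end{equation}
These conditions are closed, since $r_k<r_{k+d}$, so $\mathcal F_k$ is compact by Montel's theorem. For
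$f\in\mathcal F_k$ the open set $\{k<|f|<k+1\}$ is nonempty, and $J_kf$ does not vanish identically on it. Hence
Proposition \ref{insert} applies to $\mathcal F_k$ with $R=k$.

Fix an integer $k_0\geq 1$ with $K\subset\cB^n(k_0)$, and a pair $g_{k_0}$ which represents $m_0$. Choose
$0<\epsilon_{k_0-1}\leq 1/2$ so small that (i) holds for $m=u/v$ whenever $(u,v)$ is a pair within distance
$\epsilon_{k_0-1}$ of $g_{k_0}$ on $K$. For $k\geq k_0$ we choose inductively numbers $\epsilon_k>0$ and pairs
$g_{k+1}$ such that
\begin{itemize}
\item[($a_k$)] $2\epsilon_k\leq\epsilon_{k-1}$, and $4\epsilon_k\leq|g_k|$ on $\cB^n(k)$,
\item[($b_k$)] $\|g_{k+1}-g_k\|_{\cB^n(k)}<\epsilon_k$, and
\item[($c_k$)] if $g'$ is a pair with $\|g'-g_{k+1}\|_{\cB^n(k+1)}\leq 1/2$, then every $f\in\mathcal F_k$ is
$g'$-obstructed.
\end{itemize}
Indeed, given $g_k$ we first pick $\epsilon_k$ to satisfy ($a_k$), and then Proposition \ref{insert} gives a pair
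$g_{k+1}$ satisfying ($b_k$) and ($c_k$).

By ($a_k$) and ($b_k$) the sequence converges uniformly on compact sets to an entire map $g=(u,v)$, and
\begin{equation}\label{limit}
\|g-g_k\|_{\cB^n(k)}\leq 2\epsilon_k\leq\epsilon_{k_0-1}\leq 1/2,\qquad k\geq k_0.
\end{equation}
In particular $|g|\geq 2\epsilon_k>0$ on $\cB^n(k)$, so $g$ is a pair. We set $m=u/v$. Then (i) follows from
\eqref{limit} with $k=k_0$, and \eqref{limit} together with ($c_k$) gives
\begin{itemize}
\item[($c_\infty$)] for every $k\geq k_0$, every $f\in\mathcal F_k$ is $g$-obstructed.
\end{itemize}

It remains to prove (ii). Suppose that $F:\C^p\rightarrow W_m$ is holomorphic and that $f:=\pi\circ F$ has rank at
least two at some point. Restricting $F$ to a suitable affine plane through this point, we may assume that $p=2$ and
that $J_{ij}f(0)\neq 0$ for some $i<j$. Fix $k_1\geq\max\{k_0,|f(0)|\}$ with $(i_{k_1},j_{k_1})=(i,j)$. Let $t>0$ be
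any number with $t^2|J_{ij}f(0)|\geq 1$, and set $f^t(\zeta)=f(t\zeta)$.

Let $k\in\{k_1,k_1+d,k_1+2d,\dots\}$. The map $f^t$ is the projection of a holomorphic map into $W_m$, so by
Proposition \ref{obstruction} and ($c_\infty$) its restriction to $\B^2(r_{k+d})$ does not belong to $\mathcal F_k$.
It does satisfy the first two conditions in \eqref{family}. Therefore
\begin{equation}\label{descent}
\|f^t\|_{\cB^2(r_{k+d})}\leq k+d+1\quad\Longrightarrow\quad\|f^t\|_{\cB^2(r_k)}\leq k+1.
\end{equation}
Since $f^t$ is bounded on $\cB^2(2)$, the left hand side holds for all large $k$. Applying \eqref{descent} finitely
many times we descend to $k=k_1$, and since $r_{k_1}\geq 1$ we obtain
$$
\|f\|_{\cB^2(t)}=\|f^t\|_{\cB^2(1)}\leq k_1+1.
$$
Here $k_1$ does not depend on $t$, and $t$ may be arbitrarily large. So $f$ is bounded, hence constant, which
contradicts $J_{ij}f(0)\neq 0$.
$\hfill\square$

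\end{document}
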